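\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[Picard bundles and direct summands]{Picard bundles and direct summands of products of Jacobians}
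\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia and Suzuki proved that, over any field, the algebraicity of the minimal class decides whether a principally polarized abelian variety $(X,\theta)$ splits off a product of Jacobians of pointed curves. They also related this property to the Poincar\'e bundle and to the integral Tate conjecture. We give a short proof of their full theorem. It rests on one observation: if the minimal class is algebraic, then $e^\theta$ is the total Chern class of a virtual vector bundle. This replaces both the moving lemma for curves and the divided powers on Chow groups used in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Which abelian varieties split off a product of Jacobians? By work of Beckmann--de Gaay Fortman \cite{BdGF} and Voisin \cite{Voisin}, a principally polarized complex abelian variety $(X,\theta)$ of dimension $g$ does so exactly when the minimal class $\theta^{g-1}/(g-1)!$ is algebraic, or equivalently when $X$ satisfies the integral Hodge conjecture for $1$-cycles. Engel, de Gaay Fortman and Schreieder \cite{EGFS} have since shown that this fails for very general $(X,\theta)$ when $g\geq4$; see also \cite{ES}.

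Scavia and Suzuki \cite{SS} extended the criterion to every ground field. In that generality, the components of a $1$-cycle need not have rational points, and their normalizations need not be smooth or geometrically connected. A substantial part of \cite{SS} is spent on moving such cycles into better position. We give a proof in which this problem does not arise.

\subsection{Main result}
Let $k$ be a field of characteristic $p\geq0$, with perfect closure $k_p$, and put $G=\Aut(\ov k/k)$. For an abelian variety $A$ over $k$ and a prime $\ell$, set
\[
T^i_\ell(A)=
\begin{cases}
H^{2i}(A_{\ov k},\Z_\ell(i))^G&\text{if }\ell\neq p,\\
H^{2i}(A_{k_p}/W(k_p))^{F=p^i}&\text{if }\ell=p.
\end{cases}
\]
The image of the cycle map $CH^i(A)_{\Z_\ell}\to T^i_\ell(A)$ is the group of \emph{algebraic} classes. Put $N(A)=\NS(A_{\ov k})^G$. For $\theta\in N(A)$ and $g=\dim A$, we write $\chi(\theta)=\deg(\theta^g/g!)$, and we call $\theta$ \emph{unimodular} if $\chi(\theta)=\pm1$.

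\begin{thm}[Scavia--Suzuki {\cite[Theorem 1.2]{SS}}]\label{thm:main}
Let $X$ be an abelian variety of dimension $g\geq1$ over an arbitrary field $k$, let $\cP$ be its Poincar\'e bundle, and let $\theta\in N(X)$ be unimodular. The following conditions are equivalent.
\begin{enumerate}
\item[(1)] $X$ is a direct summand of $\prod_jJ(C_j)$, for some curves $C_j$ with $C_j(k)\neq\emptyset$.
\item[(1$'$)] $X$ is a direct summand of $\prod_jJ(C_j)$, for some curves $C_j$ each carrying a zero-cycle of degree $1$.
\item[(2)] For every prime $\ell$, the class of $\ch(\cP)$ in $\bigoplus_iT^i_\ell(X\times\wh X)$ is algebraic. If $k$ is finite, then moreover $\ch(\cP)$ lies in the image of $CH^*(X\times\wh X)\to CH^*(X\times\wh X)_\Q$.
\item[(3)] For every prime $\ell$, the class $\theta^{g-1}/(g-1)!\in T^{g-1}_\ell(X)$ is algebraic.
\item[(3$'$)] Condition \textup{(3)} holds, and $\theta\in T^1_\ell(X)$ is algebraic for every prime $\ell$.
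\end{enumerate}
If $k$ is finite, or finitely generated over $\Q$, one may add the following cases of the integral Tate conjecture to the list.
\begin{enumerate}
\item[(4)] For every prime $\ell$, all classes in $T^{g-1}_\ell(X)$ are algebraic.
\item[(4$'$)] For every prime $\ell$, all classes in $T^1_\ell(X)$ and in $T^{g-1}_\ell(X)$ are algebraic.
\end{enumerate}
\end{thm}

The prime $\ell=p$ is included throughout. As in \cite{SS}, the equivalence of (1), (1$'$) and (2), and the implication from these to (4$'$), will be proved without assuming that $\theta$ exists. Our proof passes through one more equivalent condition.

\begin{thm}\label{thm:chern}
The conditions of Theorem \ref{thm:main} are also equivalent to the following.
\begin{enumerate}
\item[(C)] There is $\xi\in K_0(X)$ such that $c_i(\xi)=\theta^i/i!$ for all $i$. These equalities hold in $CH^*(X)_\Q$ if $k$ is finite, and modulo homological equivalence if $k$ is infinite.
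\end{enumerate}
\end{thm}

The idea is as follows. If $Z\subset X$ is any integral subscheme of dimension $1$, the Chern character of the Fourier--Mukai transform of $\cO_Z$ vanishes in codimension $\geq2$, in the sense of (C). Its total Chern class is therefore $e^{c_1}$. Since the Fourier transform of the minimal class is $\pm\theta$, this proves (3)$\Rightarrow$(C). Pulling $\xi$ back to $X\times X$ gives (2). To obtain (1), we represent $c_{g-1}(\xi)$ by complete intersection curves in a flag bundle over $X$. That bundle is smooth and has a rational point, so Bertini's smoothness theorem suffices.

\subsection{Comparison with earlier work}
The proof in \cite{SS}, which is the only earlier one we know, has two main parts.

The implication (3)$\Rightarrow$(1) is deduced there from a moving lemma \cite[Proposition 3.2]{SS} and a computation with Matsusaka's endomorphisms. The moving lemma is proved on blow-ups along arbitrary curves. It needs Bertini irreducibility theorems and, over imperfect fields, an iteration based on a Bertini theorem for regular schemes. The implication (1$'$)$\Rightarrow$(2) uses the Pontryagin product identities of \cite{BdGF}, their crystalline analogues, and the divided powers of Moonen--Polishchuk \cite{MP}. We use none of these results. Both implications come from Proposition \ref{prop:key}, whose proof is one application of Grothendieck--Riemann--Roch.

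That proposition has a classical source. For a curve in its Jacobian, it is Mattuck's computation of the Chern classes of Picard bundles \cite{Mattuck} (see also \cite{Schwarzenberger}), and Mukai \cite{Mukai} interpreted these bundles as Fourier--Mukai transforms. Our contribution is to apply the computation to arbitrary $1$-cycles and to derive Theorem \ref{thm:main} from it.

The auxiliary steps are adapted from known arguments. The use of Chern classes to smooth cycles goes back to Kleiman \cite{Kleiman}, and their expression as pushforwards of products of divisors is used by Koll\'ar--Voisin \cite{KV}. The weight argument in Lemma \ref{lem:fourier} is modelled on Soul\'e's \cite{Soule}. Lemmas \ref{lem:tate} and \ref{lem:descent}, on divisors, follow the ideas of \cite[Theorem 2.5 and Proposition 4.1]{SS}; we prove both here. The passage from divisors to $1$-cycles in (4$'$) is the argument of Grabowski \cite{Grabowski}, also used in \cite{Totaro,BdGF,SS}.

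\subsection{Structure of the paper}
Section \ref{sec:prelim} collects known facts on abelian varieties. In Section \ref{sec:picard} we pass from $1$-cycles to Chern classes, and in Section \ref{sec:summand} from Chern classes to Jacobians. Section \ref{sec:proof} assembles the proof.

\subsection{Notation}
A \emph{curve} is smooth, projective and geometrically connected over $k$. Homomorphisms are defined over $k$, and $k_s$ is the separable closure of $k$. An abelian variety $X$ is a direct summand of $Y$ if and only if $\id_X$ factors through $Y$. We write $m$ for the group law of an abelian variety $A$, and $n_A$ for multiplication by $n$. We put $\lambda_A=c_1(\cP_A)\in CH^1(A\times\wh A)$. The Grothendieck group of vector bundles on $A$, or equivalently of coherent sheaves, is $K_0(A)$, and $c(\xi)$ is the total Chern class of $\xi\in K_0(A)$.

\section{Preliminaries on abelian varieties}\label{sec:prelim}

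In this section, $A$ is an abelian variety of dimension $g$ over $k$.

\subsection{Cohomology and N\'eron--Severi groups}\label{sec:NS}
Let $H^*_\ell(A)$ denote $H^*(A_{\ov k},\Z_\ell)$ if $\ell\neq p$, and $H^*(A_{k_p}/W(k_p))$ if $\ell=p$. We suppress Tate twists. The cycle maps respect products, pullbacks and pushforwards; see \cite{GM} for $\ell=p$. The ring $H^*_\ell(A)$ is the exterior algebra on the free module $H^1_\ell(A)$; see \cite[Theorem 15.1]{MilneAV} and \cite[Corollaire 2.5.5]{BBM}. Thus it is torsion-free, $n_A^*$ acts on $H^j_\ell(A)$ by $n^j$, and $x^i/i!\in T^i_\ell(A)$ for all $x\in T^1_\ell(A)$.

We use the following facts from \cite[\S\S13, 16, 19, 20, 23]{Mumford}. The group $N(A)$ is free of finite rank, and $\alpha\mapsto\varphi_\alpha$ identifies it with the group of symmetric homomorphisms $A\to\wh A$. We have $\deg\varphi_\alpha=\chi(\alpha)^2$, so $\varphi_\alpha$ is an isomorphism when $\alpha$ is unimodular. The class $\lambda_A\in N(A\times\wh A)$ is unimodular, and
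\begin{equation}\label{eq:mumford}
(\id\times\varphi_\alpha)^*\lambda_A=m^*\alpha-\pr_1^*\alpha-\pr_2^*\alpha\qquad\text{in }N(A\times A).
\end{equation}
For a homomorphism $u\colon A\to B$ and $\beta\in N(B)$, we have $\varphi_{u^*\beta}=\wh u\varphi_\beta u$ and
\begin{equation}\label{eq:dual}
(u\times\id)^*\lambda_B=(\id\times\wh u)^*\lambda_A\qquad\text{in }CH^1(A\times\wh B).
\end{equation}
Both sides of \eqref{eq:dual} are additive in $u$.

An element of $N(A)$ is determined by its degrees on the $1$-cycles of $A_{\ov k}$. These degrees can be computed in cohomology, so
\begin{equation}\label{eq:injective}
N(A)_{\Z_\ell}\longrightarrow T^1_\ell(A)\quad\text{is injective for every prime }\ell.
\end{equation}

To treat all fields at once, we compute in the graded ring
\[
\cR^*(A)=
\begin{cases}
CH^*(A)_\Q&\text{if $k$ is finite},\\
CH^*(A)_\Q/\mathrm{hom}&\text{if $k$ is infinite},
\end{cases}
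\]
where $\mathrm{hom}$ is the ideal of cycles whose class in $H^*_\ell(A)_\Q$ vanishes for every $\ell$. Restricting \eqref{eq:mumford} to the diagonal shows that $2\alpha$ comes from $\Pic(A)$, so $CH^1(A)_\Q\to N(A)_\Q$ is surjective. Its kernel is $\wh A(k)_\Q$. By \eqref{eq:injective}, this is the group of homologically trivial divisor classes, and it is zero if $k$ is finite. In both cases we obtain
\[
\cR^1(A)=N(A)_\Q.
\]

\subsection{The Fourier transform}
The Fourier transform is defined by
\[
\cF_A(x)=\pr_{2*}(\pr_1^*x\cdot e^{\lambda_A}).
\]
It maps $\cR^*(A)$ to $\cR^*(\wh A)$, and it acts compatibly on cohomology. For a homomorphism $u\colon A\to B$, we have identities of correspondences
\begin{equation}\label{eq:formal}
\cF_B\circ u_*=\wh u^*\circ\cF_A,\qquad \cF_{\wh A}\circ\cF_A=(-1)^g(-1_A)^*.
\end{equation}
The first follows from \eqref{eq:dual} and the projection formula. The second is Fourier inversion \cite[Corollary 2.22]{DM}. The next lemma is also known; see \cite{Beauville}, and \cite{Soule,Kunnemann} for finite fields.

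\begin{lem}\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item If $z\in CH_d(A)_\Q$, then $\cF_A(z)\in\cR^d(\wh A)$.
\item If $\theta\in N(A)$ and $0\leq i\leq g$, then
\[
\varphi_\theta^*\cF_A\bigl(\theta^{g-i}/(g-i)!\bigr)=\chi(\theta)\,(-\theta)^i/i!\qquad\text{in }\cR^i(A).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first choose $\pi\in\End(\wh A)$ and $q>1$ such that $\pi^*=q^i$ on $\cR^i(\wh A)$ for all $i$, and the roots of the characteristic polynomial of $\pi$ have absolute value $q^{1/2}$. If $k$ is infinite, take $\pi=2_{\wh A}$ and $q=4$. If $k=\mathbb F_q$, take the Frobenius endomorphism. It has the first property because $\pi_*=q^{g-i}$ in codimension $i$ and $\pi_*\pi^*=q^g$, and the second by Weil's theorem \cite[\S21]{Mumford}.

For $n\geq0$, consider the linear map $M\colon\End(\wh A)_\Q^{\otimes n}\to\cR^{n-d}(\wh A)$ given by
\[
M(u_1\otimes\dots\otimes u_n)=\pr_{2*}\Bigl(\pr_1^*z\cdot\prod_j(\id\times u_j)^*\lambda_A\Bigr).
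\]
Let $\Pi$ be the operator on its source which replaces every $u_j$ by $u_j\pi$. Flat base change gives $M\Pi=\pi^*M=q^{n-d}M$. The eigenvalues of $\Pi$ have absolute value $q^{n/2}$. If $n\neq2d$, it follows that $\Pi-q^{n-d}$ is invertible, so $M=0$. Taking all $u_j=\id$, we see that only the term $\lambda_A^{2d}/(2d)!$ contributes to $\cF_A(z)$.

(2) By \eqref{eq:mumford}, we have
\[
\varphi_\theta^*\cF_A(e^\theta)=\pr_{2*}\bigl(e^{m^*\theta-\pr_2^*\theta}\bigr)=e^{-\theta}\cdot\pr_{2*}m^*e^\theta=\chi(\theta)e^{-\theta}.
\]
For the last equality, use the automorphism $(m,\pr_2)$ of $A\times A$ to replace $m$ by $\pr_1$. Now compare components of codimension $i$, using (1).
\end{proof}

\subsection{Tate classes of divisors}
This subsection is needed only for (4) and (4$'$). Let $k$ be finite, or finitely generated over $\Q$. The theorems of Tate and Faltings state that $u\mapsto u^*$ identifies $\Hom(A,B)_{\Z_\ell}$ with the module of linear maps $H^1_\ell(B)\to H^1_\ell(A)$ which commute with $G$ if $\ell\neq p$, or with $F$ if $\ell=p$. For $\ell\neq p$, see \cite{Tate} and \cite[Chapter VI]{FW}. For $\ell=p$, see \cite[Part II]{WM}, where $H^1_p$ appears as the Dieudonn\'e module \cite[Remarque II.3.11.2]{Illusie}.

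\begin{lem}\label{lem:tate}
For such a field $k$, the map $N(A)_{\Z_\ell}\to T^1_\ell(A)$ is surjective for every prime $\ell$.
\end{lem}

\begin{proof}
The class $\lambda_A\in H^1_\ell(A)\otimes H^1_\ell(\wh A)$ defines a perfect duality; see \cite[\S20]{Mumford} and \cite[Th\'eor\`eme 5.1.8]{BBM}. By the theorems just quoted, $u\mapsto(\id\times u)^*\lambda_A$ is therefore a bijection
\[
\Hom(A,\wh A)_{\Z_\ell}\longrightarrow T^1_\ell(A\times A)\cap\bigl(H^1_\ell(A)\otimes H^1_\ell(A)\bigr).
\]
By \eqref{eq:dual}, exchanging the factors of $A\times A$ corresponds to $u\mapsto\wh u$.

Put $D=m^*-\pr_1^*-\pr_2^*$, and let $x\in T^1_\ell(A)$. The class $Dx$ vanishes on both axes and is invariant under the exchange. It thus corresponds to a symmetric $u$. As $\Z_\ell$ is flat over $\Z$, we have $u=\varphi_\alpha$ for some $\alpha\in N(A)_{\Z_\ell}$. Then $Dx=D\alpha$ by \eqref{eq:mumford}. Restricting to the diagonal gives $2x=2\alpha$, and so $x=\alpha$.
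\end{proof}

\section{Minimal classes and Chern classes of Picard bundles}\label{sec:picard}

The main result of this section is Proposition \ref{prop:key}. We apply it first to algebraic minimal classes and then to Jacobians.

\begin{df}
A class $\alpha\in N(A)$ is \emph{exponential} if $e^\alpha=c(\xi)$ in $\cR^*(A)$ for some $\xi\in K_0(A)$. We denote the set of exponential classes by $E(A)$.
\end{df}

By the Whitney formula, $E(A)$ is a subgroup of $N(A)$. Pullback along a homomorphism preserves exponential classes. If $\alpha$ is exponential, then every $\alpha^i/i!\in\cR^i(A)$ is represented by a cycle with integer coefficients. Condition (C) says that $\theta\in E(X)$.

\begin{prop}\label{prop:key}
Let $A$ be an abelian variety over $k$. For every $z\in CH_1(A)$, we have $\cF_A(z)\in E(\wh A)$.
\end{prop}

\begin{proof}
We may assume that $z=[Z]$, with $Z\subset A$ an integral closed subscheme of dimension $1$. Put
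\[
\xi=\sum_i(-1)^i\bigl[R^i\pr_{2*}(\pr_1^*\cO_Z\otimes\cP_A)\bigr]\in K_0(\wh A).
\]
We have $\ch(\cO_Z)=z+z_0$ with $z_0\in CH_0(A)_\Q$. Since abelian varieties have trivial tangent bundles, Grothendieck--Riemann--Roch \cite[Theorems 15.2 and 18.3]{Fulton} gives
\[
\ch(\xi)=\cF_A(z_0)+\cF_A(z).
\]
By Lemma \ref{lem:fourier}(1), the two terms lie in $\cR^0(\wh A)$ and $\cR^1(\wh A)$ respectively. Hence $\cF_A(z)=c_1(\xi)$ belongs to $N(\wh A)$, and $\ch_i(\xi)=0$ in $\cR^i(\wh A)$ for $i\geq2$. Newton's identities now give
\[
c(\xi)=\exp\Bigl(\sum_{i\geq1}(-1)^{i-1}(i-1)!\ch_i(\xi)\Bigr)=e^{\cF_A(z)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:minimal}
In Theorem \ref{thm:main}, condition \textup{(3)} implies that $\theta\in E(X)$.
\end{cor}

\begin{proof}
Fix $\ell$, and write $\theta^{g-1}/(g-1)!=\sum_ja_jz_j$ in $T^{g-1}_\ell(X)$, with $a_j\in\Z_\ell$ and $z_j\in CH_1(X)$. By Lemma \ref{lem:fourier}(2),
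\[
-\chi(\theta)\,\theta=\sum_ja_j\,\varphi_\theta^*\cF_X(z_j)\qquad\text{in }T^1_\ell(X).
\]
Each $\varphi_\theta^*\cF_X(z_j)$ lies in $E(X)$ by Proposition \ref{prop:key}. By \eqref{eq:injective}, the image of $\theta$ in $(N(X)/E(X))\otimes\Z_\ell$ is therefore zero. This holds for every $\ell$, and $N(X)/E(X)$ is finitely generated, so $\theta\in E(X)$.
\end{proof}

A zero-cycle $a$ of degree $1$ on a curve $C$ defines an Abel--Jacobi map $\iota\colon C\to J(C)$ over $k$, given by $x\mapsto[x-a]$. Let $\theta_C\in N(J(C))$ be the canonical principal polarization. If $C$ has genus $r\geq1$, Poincar\'e's formula states that $\iota_*[C]$ is numerically equivalent over $\ov k$ to $\theta_C^{r-1}/(r-1)!$; see \cite[Appendix]{Matsusaka}.

\begin{cor}\label{cor:poincare}
If an abelian variety $X$ satisfies \textup{(1$'$)}, then $\lambda_X\in E(X\times\wh X)$.
\end{cor}

\begin{proof}
Consider first $J=J(C)$, with $C$ as above. Correspondences preserve numerical equivalence, so Poincar\'e's formula and Lemma \ref{lem:fourier}(2) give $\varphi_{\theta_C}^*\cF_J(\iota_*[C])=-\theta_C$. Thus $\theta_C$ is exponential by Proposition \ref{prop:key}. Since $\varphi_{\theta_C}$ is an isomorphism, \eqref{eq:mumford} shows that $\lambda_J$ is exponential too.

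In general, write $\id_X=\sum_jv_ju_j$ with $u_j\colon X\to J_j$ and $v_j\colon J_j\to X$, where the $J_j$ are Jacobians of this kind. By \eqref{eq:dual},
\[
\lambda_X=\sum_j(v_ju_j\times\id)^*\lambda_X=\sum_j(u_j\times\wh v_j)^*\lambda_{J_j}\in E(X\times\wh X).\qedhere
\]
\end{proof}

\section{Chern classes, line bundles, and the direct summand property}\label{sec:summand}

We now prove that (C) implies (1). We then show that every invariant N\'eron--Severi class on an abelian variety satisfying (1$'$) comes from a line bundle.

\begin{lem}\label{lem:bertini}
Let $V$ be a smooth projective geometrically connected $k$-variety of dimension $n\geq1$, and let $v\in V(k)$. Every product of $n-1$ divisor classes on $V$ is a $\Z$-linear combination, in $CH_1(V)$, of smooth geometrically connected curves through $v$.
\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n\geq2$, smooth ample divisors are geometrically connected \cite[Corollary III.7.9]{Hartshorne}. By induction on $n$, it suffices to show that the smooth ample divisors through $v$ generate $\Pic(V)$. Very ample classes $H$ generate $\Pic(V)$, and $H=(d+1)H-dH$. So we only need $|dH|$ to have a smooth member through $v$ for all large $d$.

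Embed $V$ by $H$. If $k$ is infinite, the forms of degree $d\geq2$ vanishing at $v$ define an immersion of $V\setminus\{v\}$, and a general one has non-zero differential on $V$ at $v$. Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou} then applies. If $k$ is finite, we use Poonen's version \cite[Theorem 1.2]{Poonen}: among forms of degree $d$, the proportion which have a prescribed $1$-jet at $v$ and cut out a smooth divisor on $V\setminus\{v\}$ has a positive limit as $d\to\infty$. We prescribe a non-zero jet that vanishes at $v$.
\end{proof}

\begin{prop}\label{prop:summand}
Let $X$ be an abelian variety of dimension $g\geq1$ over $k$. If $E(X)$ contains a unimodular class $\theta$, then $X$ satisfies \textup{(1)}.
\end{prop}

\begin{proof}
Write $e^\theta=c(\xi)$, where $\xi=[\mathcal E]-[\mathcal E']$ for vector bundles $\mathcal E$ and $\mathcal E'$. Let $\rho\colon V\to X$ be the fibre product of their complete flag bundles, and choose $v\in V(k)$ above $0$. The class $\rho^*c_{g-1}(\xi)$ is a polynomial in divisor classes with integer coefficients. Since $\rho$ is a tower of projective bundles, there is a product $\eta$ of divisor classes with $\rho_*\eta=1$; see \cite[\S\S3.1--3.2]{Fulton}. Lemma \ref{lem:bertini} gives
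\[
c_{g-1}(\xi)=\rho_*\bigl(\eta\cdot\rho^*c_{g-1}(\xi)\bigr)=\sum_jn_j\,\rho_*[C_j],
\]
with $n_j\in\Z$ and curves $C_j\subset V$ through $v$.

Put $J=\prod_jJ(C_j)$. By the Albanese property, $\rho|_{C_j}$ is the Abel--Jacobi map based at $v$ followed by a homomorphism $J(C_j)\to X$. Let $h\colon J\to X$ be the sum of these homomorphisms. We obtain $w\in CH_1(J)$ such that
\[
\theta^{g-1}/(g-1)!=h_*w\qquad\text{in }\cR^{g-1}(X).
\]
By Proposition \ref{prop:key}, the class $\beta=\cF_J(w)$ lies in $N(\wh J)$. Apply $\varphi_\theta^*\cF_X$ to the last equality, and put $u=\wh h\varphi_\theta\colon X\to\wh J$. Lemma \ref{lem:fourier}(2) and \eqref{eq:formal} give $-\chi(\theta)\theta=u^*\beta$. Hence the isomorphism $-\chi(\theta)\varphi_\theta$ equals the composite
\[
X\xrightarrow{\ u\ }\wh J\xrightarrow{\ \varphi_\beta\ }J\xrightarrow{\ \wh u\ }\wh X.
\]
It follows that $\id_X$ factors through $J$.
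\end{proof}

\begin{lem}\label{lem:descent}
If an abelian variety $X$ satisfies \textup{(1$'$)}, then $\Pic(X)\to N(X)$ is surjective.
\end{lem}

\begin{proof}
The conclusion passes to direct summands by pullback. We may therefore take $X=\prod_jJ(C_j)$, where $C_j$ has a zero-cycle $a_j$ of degree $1$. Let $\iota_j\colon C_j\to J(C_j)\subset X$ be the Abel--Jacobi maps. By autoduality of Jacobians \cite[\S6]{MilneJV}, the map
\[
(\iota_j^*)_j\colon\Pic^0(X_{k_s})\longrightarrow\prod_j\Pic^0((C_j)_{k_s})
\]
is bijective. Let $\alpha\in N(X)$. Since the Picard scheme of $X$ is smooth, the lifts of $\alpha$ to $\Pic(X_{k_s})$ form a non-empty coset of $\Pic^0(X_{k_s})$. Hence exactly one lift $L$ has the property that $\iota_j^*L$ is a power of $\cO(a_j)$ for every $j$. By uniqueness, $L$ is $G$-invariant. It descends to $X$ because $X(k)\neq\emptyset$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:chern}}\label{sec:proof}

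\begin{proof}
The implications (1)$\Rightarrow$(1$'$), (3$'$)$\Rightarrow$(3) and (4$'$)$\Rightarrow$(4) are immediate.

\smallskip
(3)$\Rightarrow$(C)$\Rightarrow$(1). These are Corollary \ref{cor:minimal} and Proposition \ref{prop:summand}.

\smallskip
(1$'$)$\Rightarrow$(2). By Corollary \ref{cor:poincare}, the class $\ch(\cP)=e^{\lambda_X}$ is represented in $\cR^*(X\times\wh X)$ by a total Chern class $\Gamma\in CH^*(X\times\wh X)$. By the definition of $\cR^*$, this proves both assertions of (2).

\smallskip
(2)$\Rightarrow$(1). The class $\lambda_X$ on $X\times\wh X$ is unimodular, and $\lambda_X^{2g-1}/(2g-1)!$ is a component of $\ch(\cP)$. So the pair $(X\times\wh X,\lambda_X)$ satisfies (3), and hence (1). The same then holds for the direct summand $X$.

\smallskip
(1$'$)$\Rightarrow$(3$'$). By Lemma \ref{lem:descent}, $\theta$ is the class of a line bundle. The transform $\cF_X$ is induced by the integral cycle $\Gamma$ above, so it preserves algebraic classes. By Lemma \ref{lem:fourier}(2), the class $\theta^{g-1}/(g-1)!=\pm\varphi_\theta^*\cF_X(\theta)$ is algebraic.

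\smallskip
This proves that (1), (1$'$), (2), (3), (3$'$) and (C) are equivalent. Suppose now that $k$ is finite, or finitely generated over $\Q$.

\smallskip
(1$'$)$\Rightarrow$(4$'$). Jacobians are self-dual, so $\wh X$ also satisfies (1$'$). By Lemmas \ref{lem:tate} and \ref{lem:descent}, all classes in $T^1_\ell(X)$ and $T^1_\ell(\wh X)$ are algebraic. Let $x\in T^{g-1}_\ell(X)$. Since $\lambda_X$ has K\"unneth type $(1,1)$, we have
\[
\cF_X(x)=\pr_{2*}(\pr_1^*x\cdot\lambda_X^2/2)\in T^1_\ell(\wh X),
\]
and so $\cF_X(x)$ is algebraic. The transform $\cF_{\wh X}$ preserves algebraic classes, because it is induced by the transpose of $\Gamma$. By \eqref{eq:formal}, the class $x=(-1)^g(-1_X)^*\cF_{\wh X}\cF_X(x)$ is algebraic.

\smallskip
(4)$\Rightarrow$(3). The class $\theta^{g-1}/(g-1)!$ belongs to $T^{g-1}_\ell(X)$ by \S\ref{sec:NS}.
\end{proof}

\begin{rem}
The same argument gives the version for a set $S$ of primes \cite[Theorem 5.2]{SS}, in which integers prime to $S$ are inverted and only $\ell\in S$ are considered. After clearing denominators, one has $\theta\in N(X)$ with $\chi(\theta)$ prime to $S$. The proof of Corollary \ref{cor:minimal} gives $n\theta\in E(X)$ for some $n$ prime to $S$. The proof of Proposition \ref{prop:summand} then factors $n^{g-1}\chi(\theta)\varphi_\theta$ through $J$, and hence also multiplication by $n^{g-1}\chi(\theta)^3$. Conversely, suppose that $n_X$ factors through a product of Jacobians as in (1$'$). The proofs of Corollary \ref{cor:poincare} and Lemma \ref{lem:descent} show that $n\lambda_X$ is exponential and that $n^2N(X)$ lies in the image of $\Pic(X)$. With $n$ and $\chi(\theta)$ inverted, the implications above go through unchanged.
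\end{rem}

\end{document}
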